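\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assump}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname{avg}}
\allowdisplaybreaks

\begin{document}
\title{The optimal cost of sampling on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of sampling the conditional probability measure $\mu$ on the level set of a map $\xi:\R^d\to\R^k$, when $\xi$ and the potential are accessed through their values and first derivatives. Let $M$ and $B$ be the Lipschitz constants of the normalized Jacobian of $\xi$ in the operator norm and in the nuclear norm, $L$ the smoothness constant of the potential, and $K$ the log-Sobolev constant of $\mu$. Set $\kappa=(dM^2+B^2+L)/K$. We construct a scheme which, from any initial point on the level set, reduces the task to $1+\kappa$ strongly log-concave Euclidean problems with condition number two, up to logarithmic factors. We also prove lower bounds that hold for all algorithms, even those using derivatives of every order. Together with a recent Euclidean sampler, these results show that for large $d$ and $K\lesssim M^2$ the optimal number of evaluations is $\kappa^{1+o(1)}$ for one sample and $\kappa^{1+o(1)}\epsilon^{-2}$ for a mean value with accuracy $\epsilon$. In particular, a single curved constraint forces a cost that is linear in the dimension, and $k$ general constraints force an additional cost of order $k^2$.
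\end{abstract}

\section{Introduction}\label{sec-intro}
Rigid bonds in a molecule, a prescribed value of a reaction coordinate, and an exactly observed statistic in Bayesian inference all confine the state of a system to a level set
\begin{equation*}
\Sigma=\big\{x\in\R^d~\big|~\xi(x)=0\big\}
\end{equation*}
of a map $\xi:\R^d\to\R^k$, $1\le k<d$. Conditioning the Gibbs density $e^{-U}$ on this set gives the probability measure
\begin{equation}\label{mu}
d\mu=\frac1Z\,e^{-U}(\det\Psi)^{-\frac12}\,d\nu\,,\qquad \Psi=\nabla\xi^T\nabla\xi\,.
\end{equation}
Here $\nabla\xi$ is the $d\times k$ Jacobian matrix, $\nu$ is the surface measure on $\Sigma$, and the inverse temperature is included in $U$. Mean values $\overline f=\int_\Sigma f\,d\mu$ are the basic quantities in free energy calculations and in model reduction~\cite{LRSbook}.

Such mean values are usually computed by time averaging. Constrained diffusions and their discretizations were developed for this purpose in~\cite{CLV,LRS12}. Zhang~\cite{Zhang} proposed a scheme for $\mu$ that avoids second derivatives of $\xi$. In its simplest form it reads
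\begin{equation}\label{zhang}
x^{(l+\frac12)}=x^{(l)}-h\nabla U(x^{(l)})+\sqrt{2h}\,\eta^{(l)}\,,\qquad x^{(l+1)}=\Theta\big(x^{(l+\frac12)}\big)\,,
\end{equation}
where the $\eta^{(l)}$ are independent standard Gaussian vectors and $\Theta$ is the limit of the gradient flow of $|\xi|^2/2$. He showed that the mean square error after $n$ steps is at most $C(h^2+\frac1{nh})$, so that accuracy $\epsilon$ takes $O(\epsilon^{-3})$ steps. Later work gave non-reversible versions~\cite{SZ} and schemes of higher order~\cite{LV}, and the bias can be removed by a Metropolis step~\cite{ZHG,LRS19,LSZ}. These results do not say how the cost grows with the dimension, with the number of constraints, or with the curvature of $\Sigma$. Nor do they say how far the schemes are from the best possible one. This leads to two questions.

\medskip
(Q1) \textit{How many evaluations of $\xi$, $U$ and their first derivatives suffice to sample $\mu$ and to compute $\overline f$\,?}

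\smallskip
(Q2) \textit{How many evaluations are necessary, for any algorithm?}
\medskip

We give matching answers. Normalize $\xi$ so that $\Psi\succeq\id$ on $\Sigma$. Let $M$ and $B$ be the Lipschitz constants of $\nabla\xi$ in the operator norm and in the nuclear norm, let $L$ bound the derivatives of $U$, and let $K$ be the log-Sobolev constant of $\mu$ (see Assumptions~\ref{as1}--\ref{as2} below). Define
\begin{equation}\label{kappa}
\Lambda=dM^2+B^2+L\,,\qquad \kappa=\Lambda/K\,.
\end{equation}
Concerning (Q1), we replace $\Theta$ in (\ref{zhang}) by a random projection. Theorem~\ref{thm-upper} shows that, from any point of $\Sigma$, the resulting scheme produces a sample after $1+\kappa$ calls to a Euclidean sampler, up to logarithmic factors. Each call concerns a strongly log-concave density with condition number two. Concerning (Q2), Theorem~\ref{thm-lower} shows that every algorithm needs at least of order $\kappa\epsilon^{-2}/\log^4\kappa$ evaluations to compute mean values with accuracy $\epsilon$. With the Euclidean sampler of~\cite{Guo}, the two theorems give the optimal worst-case costs
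\begin{equation}\label{main}
\kappa^{1+o(1)}\ \text{ for one sample}\,,\qquad \kappa^{1+o(1)}\,\epsilon^{-2}\ \text{ for a mean value}\,.
\end{equation}
This holds when $K\lesssim M^2$, the dimension is large, and $1/\epsilon$ is at most polynomial in $\kappa$. Corollary~\ref{cor-sharp} is the precise statement.

We point out three consequences. First, without constraints the cost is subpolynomial in $d$ when $L$ and $K$ are fixed~\cite{OAI,Guo}. By (\ref{main}), one curved constraint makes it linear in $d$, even for $U=0$. Second, if only $M$ is known, then one has to take $B=kM$, and the optimal cost is $((d+k^2)M^2+L)/K$ up to subpolynomial factors. The term $k^2$ comes entirely from the determinant in (\ref{mu}). Third, access to second or higher derivatives does not lower the worst-case cost, and neither does any alternative to time averaging.

The ideas behind the two theorems are as follows. Given a noisy state $y$, the random projection draws $x$ from $\mu$ weighted by $e^{-|x-y|^2/2h}$. The resulting chain preserves $\mu$ and relaxes in $1/(Kh)$ steps, whatever the curvature is. The difficulty is to implement the projection with a step-size $h$ as large as $1/\Lambda$. We write $\Sigma$ as a graph near $y$ and split the density into two factors. The first factor contains the curvature of $\Sigma$ and the potential. It is strongly log-concave, but in general far from Gaussian. We modify it so that it is defined on the whole space and can be evaluated exactly by finitely many queries. The second factor is a determinant, whose gradient would require second derivatives of $\xi$. Its logarithm is $O(B)$-Lipschitz, so we can treat it by rejection. For the lower bound, we take $\Sigma$ to be a tube around a torus and hide small wells of width about $\Lambda^{-1/2}$ on it. A well can be made by a bulge of the tube, by the determinant, or by the potential, and these three mechanisms give the three terms of $\Lambda$.

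We now compare with earlier work and indicate what we take from it. Non-asymptotic bounds are known for Riemannian Langevin algorithms~\cite{CZS,GV}. They assume access to the exponential map or to exact Brownian increments, and they are polynomial in $1/\epsilon$. The Riemannian proximal sampler~\cite{GBM} depends logarithmically on $1/\epsilon$, but assumes oracles for the heat kernel. For level sets, \cite{JMT} proves convergence of a continuous-time dynamics under a log-Sobolev inequality, and \cite{SG} studies optimal scaling on spheres. For general level sets accessed through $\xi$ and $\nabla\xi$, we know of no earlier high-accuracy bound that is explicit in the dimension, and of no earlier lower bound that reflects the constraints.

The chain we start from is the proximal sampler of Lee, Shen and Tian~\cite{LST}, applied to a singular measure, and its convergence proof follows~\cite{CCSW}. This sampler has been used for convex constraints in~\cite{KVZ,DL}. Treating a Lipschitz term by approximate rejection is an idea from~\cite{GLL,FYC}. Hiding mass in small regions is a standard device for lower bounds~\cite{CGLL}. In particular, Zhou and Suzuki~\cite{ZS} proved that unconstrained sampling needs $\Omega(L/K)$ queries. The new parts of our lower bound are the terms $dM^2$ and $B^2$, and their product with $\epsilon^{-2}$. Theorems~\ref{thm-upper} and~\ref{thm-lower} are proved in full here. The upper bound in (\ref{main}) uses in addition the recent preprint~\cite{Guo}, which builds on~\cite{OAI}.

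The paper is organized as follows. Section~\ref{sec-chain} introduces the ideal chain. Section~\ref{sec-scheme} presents the scheme and its cost, and Section~\ref{sec-lower} the lower bound. Examples and conclusions follow in Sections~\ref{sec-ex} and~\ref{sec-concl}. Appendix~\ref{app-geo} collects geometric estimates, and Appendices~\ref{app-upper} and~\ref{app-lower} contain the proofs of the two theorems.

We end with our assumptions. We write $m=d-k$, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_*$ for the sum of the singular values.

\begin{assump}\label{as1}
The functions $\xi$ and $U$ are $C^2$, and $\Sigma$ is nonempty, compact and connected. (It may also be one connected component of $\xi^{-1}(0)$.) There are constants $M>0$, $B\in[\sqrt kM,kM]$ and $L\ge0$ such that $\Psi\succeq\id$ and $M|\nabla U|\le L$ on $\Sigma$, and, for all $x,x'\in\R^d$,
\begin{equation*}
\|\nabla\xi(x)-\nabla\xi(x')\|\le M|x-x'|,\quad \|\nabla\xi(x)-\nabla\xi(x')\|_*\le B|x-x'|,\quad \|\nabla^2U(x)\|\le L .
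\end{equation*}
\end{assump}

When $\nabla\xi$ has full rank on $\Sigma$, the condition $\Psi\succeq\id$ is a normalization, since multiplying $\xi$ by a constant does not change $\mu$. The value $B=kM$ is always admissible, and raising a smaller $B$ to $\sqrt kM$ at most doubles $\Lambda$.

\begin{assump}\label{as2}
For some $K>0$, one of the following inequalities holds for all Lipschitz functions $g$ on $\Sigma$:
\begin{equation*}
\text{\upshape(LSI)}\ \ \Ent_\mu(g^2)\le\frac2K\int|\nabla^\Sigma g|^2d\mu\,,\qquad
\text{\upshape(PI)}\ \ \Var_\mu(g)\le\frac1K\int|\nabla^\Sigma g|^2d\mu\,.
\end{equation*}
\end{assump}

Recall that (LSI) implies (PI). An algorithm knows these constants and is given a point of $\Sigma$. A \emph{query} at $x\in\R^d$ returns $\xi(x)$, $\nabla\xi(x)$, $U(x)$ and $\nabla U(x)$, and the \emph{cost} is the expected number of queries. Finitely many queries cannot in general produce new points exactly on $\Sigma$. We therefore call a random point $\widehat x$ an \emph{$\epsilon$-sample} if there is a random point $x\in\Sigma$ with $|\widehat x-x|\le\epsilon/M$ whose law is within total variation distance $\epsilon$ of $\mu$. Unless stated otherwise, $C$ denotes a universal constant that may change from line to line.

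\section{An ergodic Markov chain on $\Sigma$}\label{sec-chain}
For $h>0$ and $y\in\R^d$, let $\pi_y$ be the probability measure on $\Sigma$ with
\begin{equation*}
\pi_y(dx)\propto e^{-|x-y|^2/2h}\,\mu(dx)\,.
\end{equation*}
We consider the chain
\begin{equation}\label{ideal}
x^{(l+\frac12)}=x^{(l)}+\sqrt h\,\eta^{(l)}\,,\qquad x^{(l+1)}\sim\pi_{x^{(l+\frac12)}}\,.
\end{equation}
It is the Gibbs sampler for the pair $(x,x+\sqrt h\eta)$ with $x\sim\mu$, so it is reversible with respect to $\mu$ for every $h$. Denote the law of $x^{(n)}$ by $\rho^{(n)}$.

\begin{prop}\label{prop-ideal}
For all $h>0$ and $n\ge1$, the following hold.
\begin{enumerate}
\item Under {\upshape(LSI)}, if $x^{(0)}=x_0$, then $\KL(\rho^{(n)}|\mu)\le(1+Kh)^{-(n-1)}\frac1{2h}\int|x-x_0|^2d\mu$.
\item Under {\upshape(PI)}, $\chi^2(\rho^{(n)}|\mu)\le(1+Kh)^{-n}\chi^2(\rho^{(0)}|\mu)$.
\item Under {\upshape(PI)}, if $x^{(0)}\sim\mu$, then
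$\mathbf E\big|\frac1n\sum_{l=0}^{n-1}f(x^{(l)})-\overline f\big|^2\le\big(1+\frac2{Kh}\big)\frac{\Var_\mu(f)}n$.
\end{enumerate}
\end{prop}

\begin{proof}
For a probability measure $\rho$ on $\Sigma$, let $\rho_t=\rho*\mathcal N(0,t\,\id)$, define $\mu_t$ in the same way, and let $g_t=d\rho_t/d\mu_t$. Since $|\nabla^\Sigma g|\le|\nabla g|$, the measure $\mu$ satisfies (LSI) or (PI) also as a measure on $\R^d$. By tensorization, $\mu_t$ satisfies the same inequality with constant $K_t=(K^{-1}+t)^{-1}$. Both $\rho_t$ and $\mu_t$ solve the heat equation, so
\begin{align*}
\frac d{dt}\KL(\rho_t|\mu_t)&=-\frac12\int\frac{|\nabla g_t|^2}{g_t}\,d\mu_t\le-K_t\KL(\rho_t|\mu_t)\,,\\
\frac d{dt}\chi^2(\rho_t|\mu_t)&=-\int|\nabla g_t|^2d\mu_t\le-K_t\,\chi^2(\rho_t|\mu_t)\,,
\end{align*}
under (LSI) and (PI) respectively. The integrations by parts are valid for $t>0$: as $\Sigma$ is compact, $g_t^{\pm1}$ and their derivatives grow at most exponentially, while $\mu_t$ has Gaussian tails. By the data processing inequality, the divergence at any $t>0$ is at most that of $\rho$ from $\mu$. Integrating up to $t=h$, we see that the first half-step of (\ref{ideal}) divides the divergence by at least $1+Kh$. The second half-step maps $\mu_h$ to $\mu$ and does not increase the divergence. This proves the second assertion. For the first one, we use in the initial step that $\KL(\mathcal N(x_0,h\,\id)|\mu_h)\le\frac1{2h}\int|x-x_0|^2d\mu$, by convexity.

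Finally, let $\mathsf Ag(y)=\int g\,d\pi_y$, viewed as an operator from $L^2(\mu)$ to $L^2(\mu_h)$. The transition operator of the chain is $\mathsf A^*\mathsf A$, and $g_h=\mathsf A(d\rho/d\mu)$. The $\chi^2$ estimate thus gives $0\preceq\mathsf A^*\mathsf A\preceq(1+Kh)^{-1}$ on functions of mean zero. Summing the autocovariances proves the third assertion.
\end{proof}

\section{Numerical scheme sampling the conditional measure}\label{sec-scheme}
In this section we implement (\ref{ideal}). The substitution $x\mapsto Mx$, $\xi\mapsto M\xi(\cdot/M)$ turns $(M,B,L,K)$ into $(1,B/M,L/M^2,K/M^2)$ and preserves $\kappa$. We therefore describe the scheme in units where $M=1$.

The scheme calls a \emph{Euclidean sampler}. By this we mean an algorithm that receives a potential $V\in C^2(\R^m)$ with $\id\preceq\nabla^2V\preceq2\,\id$ and a point where $|\nabla V|\le1$, and returns a sample within total variation distance $\delta<\frac14$ of the density proportional to $e^{-V}$. Let $Q(m,\delta)\ge1$ bound its expected number of evaluations of $V$ and $\nabla V$. The sampler of~\cite{FYC} has $Q\le\sqrt m\,\mathrm{polylog}(m/\delta)$. The samplers of \cite[Theorem~1.1]{CCLZ} and \cite[Theorem~1]{Guo} achieve, respectively,
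\begin{equation}\label{Q}
Q\le C\big(m+\log(m/\delta)\big)^{\frac15}\log^{\frac{13}2}(m/\delta)\,,\qquad
Q\le C_b\,(m+\delta^{-1})^b\ \text{ for any fixed }b>0\,.
\end{equation}
(For $m=1$ one appends a Gaussian coordinate.)

We use three universal constants, chosen in this order: a small radius $\tau$, a small $c_0$ and a large $C_0$. The scheme has one free parameter, an integer $I\ge C_0\log(2\Lambda)$, and its step-size is
\begin{equation}\label{h}
h=\frac{c_0}{\Lambda I}\,.
\end{equation}

Let $y\in\R^d$ satisfy $\dist(y,\Sigma)\le\tau$. Choose an orthogonal matrix $O=(O_1,O_2)$ such that the $k$ columns of $O_2$ span the range of $\nabla\xi(y)$. For $v\in\R^m$ and $w\in\R^k$, set
\begin{equation*}
T(v,w)=w-A_y^{-1}\xi(y+O_1v+O_2w)\,,\qquad A_y=\nabla\xi(y)^TO_2\,.
\end{equation*}
For $|v|\le8\tau$ and $j\ge0$, define
\begin{equation}\label{chart}
\begin{aligned}
&w_0(v)=0,\quad w_{j+1}(v)=T(v,w_j(v)),&&\Phi_j(v)=y+O_1v+O_2w_j(v),\\
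&E_j(v)=\tfrac12|w_j(v)|^2+h\,U(\Phi_j(v)),&&\varphi_j(v)=\log\det\big(\id-\partial_wT(v,w_j(v))\big).
\end{aligned}
\end{equation}
The index $\infty$ denotes the limits as $j\to\infty$. By Lemma~\ref{lem-chart} in Appendix~\ref{app-geo}, $\Phi_\infty$ parametrizes $\Sigma$ near $y$, and the density of $\pi_y$ in the coordinate $v$ is proportional to
\begin{equation}\label{density}
\exp\Big(-\frac{\frac12|v|^2+E_\infty(v)}h-\varphi_\infty(v)\Big)\,.
\end{equation}
Fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ that equals $1$ on $[0,4]$ and $0$ on $[7,\infty)$. Let $[v]$ be the nearest point to $v$ in the ball $\mathbb B=\{|v|\le4\tau\}$. On all of $\R^m$ we define
\begin{equation}\label{V}
\widetilde E(v)=\chi_0\big(|v|/\tau\big)\big(E_I(v)-E_I(0)\big),\quad V(v)=\frac{\frac12|v|^2+\widetilde E(v)}h,\quad\widehat\varphi(v)=\varphi_I([v]).
\end{equation}
By the chain rule, $V$, $\nabla V$ and $\widehat\varphi$ can be evaluated \emph{exactly} with $I+1$ queries each. The Euclidean sampler therefore does not have to tolerate any errors in its input.

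The random projection $\widehat\Theta(y)$ is computed in three steps.
\begin{enumerate}
\item Starting from $v=0$, perform $I$ iterations of $v\leftarrow v-h\nabla V(v)$.
\item From the point obtained, run the Euclidean sampler for $V$ in the variable $v/\sqrt{3h/2}$, with accuracy $e^{-I}$. Do this $I+1$ times independently, to get $v^0,\dots,v^I$.
\item For $i=1,\dots,I$, accept $v^i$ with probability $\min\{1,\exp(\widehat\varphi(v^0)-\widehat\varphi(v^i)-1)\}$. Let $v$ be the first accepted point, or $v^0$ if there is none. Return $\widehat\Theta(y)=\Phi_I([v])$.
\end{enumerate}

\begin{prop}\label{prop-proj}
Let $M=1$, $\dist(y,\Sigma)\le\tau$ and $\delta=e^{-I/30}$. Computing $\widehat\Theta(y)$ costs at most $CI^2Q(m,e^{-I})$. The point $x=\Phi_\infty([v])$ lies on $\Sigma$, it always satisfies $|\widehat\Theta(y)-x|\le\delta\sqrt h$, and its law is within total variation distance $\delta$ of $\pi_y$.
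\end{prop}

The proof is in Appendix~\ref{app-upper}. Starting from $\widehat x^{(0)}\in\Sigma$, our scheme is
\begin{equation}\label{scheme}
\widehat x^{(l+1)}=\begin{cases}\widehat\Theta\big(\widehat x^{(l)}+\sqrt h\,\eta^{(l)}\big)&\text{if }\sqrt h\,|\eta^{(l)}|\le\tau/2\,,\\ \widehat x^{(l)}&\text{otherwise.}\end{cases}
\end{equation}
The following theorem answers (Q1). It is stated for general $M$ and proved in Appendix~\ref{app-upper}.

\begin{thm}\label{thm-upper}
Let Assumption~\ref{as1} hold and let $0<\epsilon\le\frac12$. Suppose that either
\begin{itemize}
\item[(a)] {\upshape(LSI)} holds, $\widehat x^{(0)}$ is an arbitrary point of $\Sigma$, and $W=0$; or
\item[(b)] {\upshape(PI)} holds and the law $\rho^{(0)}$ of $\widehat x^{(0)}$ satisfies $\chi^2(\rho^{(0)}|\mu)\le W$.
\end{itemize}
With a sufficiently large universal constant $C_1$, set
\begin{equation*}
\Gamma=\frac{2+\kappa+\Lambda/M^2+W}\epsilon\,,\qquad I=\lceil C_1\log\Gamma\rceil\,,\qquad n_0=1+\Big\lceil\Big(1+\frac1{Kh}\Big)I\Big\rceil\,.
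\end{equation*}
Then the scheme (\ref{scheme}) has the following properties.
\begin{enumerate}
\item The point $\widehat x^{(n_0)}$ is an $\epsilon$-sample, and it costs at most
\begin{equation}\label{cost}
C\,(1+\kappa)\,Q(m,e^{-I})\,\log^4\Gamma\,.
\end{equation}
\item Let $n=\lceil n_0/\epsilon^2\rceil$ and let $f:\R^d\to\R$ be Lipschitz. The average $\widehat f_n=\frac1n\sum_{l=n_0}^{n_0+n-1}f(\widehat x^{(l)})$ costs at most $\epsilon^{-2}$ times (\ref{cost}), and with probability at least $\frac34$,
\begin{equation*}
|\widehat f_n-\overline f|\le\epsilon\,\big(\Var_\mu(f)^{\frac12}+\mathrm{Lip}(f)/M\big)\,.
\end{equation*}
\end{enumerate}
\end{thm}

Since $m\le\Gamma$ and $e^I\le\Gamma^C$, the bounds (\ref{Q}) give the following.

\begin{corollary}\label{cor-upper}
In the setting of Theorem~\ref{thm-upper}, an $\epsilon$-sample can be produced at cost $C(1+\kappa)\,d^{1/5}\log^{11}\Gamma$. For any fixed $b>0$, it can also be produced at cost $C_b(1+\kappa)\,\Gamma^b$.
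\end{corollary}

\begin{remark}
We add two comments on the scheme.
\begin{enumerate}
\item The first bound in Corollary~\ref{cor-upper} is polylogarithmic in $1/\epsilon$. Under {\upshape(LSI)}, neither bound depends on the initial point or on the diameter of $\Sigma$.
\item Outside the Euclidean sampler, each query is accompanied only by standard linear algebra with matrices of size at most $d$. Hence the scheme runs in polynomial time whenever the Euclidean sampler does. For the subpolynomial sampler we claim only the bound on queries.
\end{enumerate}
\end{remark}

\section{Lower bound for all sampling schemes}\label{sec-lower}
We turn to (Q2). The algorithms considered here may be randomized and adaptive, may query anywhere in $\R^d$, and may do arbitrary computations between queries.

\begin{thm}\label{thm-lower}
For every $a\ge1$ there is a constant $C_a$ with the following property. Let $d,k,M,B,L,K$ be parameters as in Assumptions~\ref{as1}--\ref{as2}, and suppose that
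\begin{equation}\label{regime}
d-k\ge C_a\,,\qquad d\ge C_a\log^2\kappa\,,\qquad K\le M^2/C_a\,,\qquad\kappa^{-a}\le\epsilon\le1/C_a\,.
\end{equation}
Then there are a point $x_0$, a smooth $M$-Lipschitz function $f:\R^d\to[-1,1]$, and a finite family of $C^\infty$ pairs $(\xi,U)$, each satisfying Assumption~\ref{as1}, {\upshape(LSI)} and $x_0\in\Sigma$, such that the following holds. If an algorithm computes $\overline f$ within $\epsilon$ with probability at least $\frac34$ for every pair in the family, then for some pair its cost is at least
\begin{equation*}
\frac{\kappa}{C_a\,\epsilon^2\log^4\kappa}\,.
\end{equation*}
This remains true if each query returns all derivatives of $\xi$ and $U$. It also remains true if the algorithm has free access to samples from a certain law $\rho^{(0)}$ that satisfies $\chi^2(\rho^{(0)}|\mu)\le C_a$ for every pair.
\end{thm}

The proof is in Appendix~\ref{app-lower}. To combine the two theorems, consider all pairs $(\xi,U)$ that satisfy Assumption~\ref{as1} and (LSI) with given parameters. Let $\mathsf S(\epsilon)$ be the least worst-case cost of producing an $\epsilon$-sample. Let $\mathsf M(\epsilon)$ be the least worst-case cost of computing $\overline f$ within $\epsilon$ with probability $\frac34$, for known $M$-Lipschitz functions $f$ with $|f|\le1$.

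\begin{corollary}\label{cor-sharp}
Let $a\ge1$ and $b>0$. If (\ref{regime}) holds and $\epsilon\le1/(6C_a)$, then
\begin{equation*}
\frac{\kappa}{C'\log^4\kappa}\le\mathsf S(\epsilon)\le C'\kappa^{1+b}\,,\qquad
\frac{\kappa}{C'\epsilon^2\log^4\kappa}\le\mathsf M(\epsilon)\le\frac{C'\kappa^{1+b}}{\epsilon^2}\,,
\end{equation*}
where $C'$ depends only on $a$ and $b$.
\end{corollary}

\begin{proof}
Under (\ref{regime}) we have $\kappa\ge C_a\Lambda/M^2\ge C_a$, and so $\Gamma\le C\kappa^{1+a}$. The upper bounds follow from Theorem~\ref{thm-upper} with accuracy $\epsilon/2$ and from the second bound in (\ref{Q}). The lower bound on $\mathsf M$ is Theorem~\ref{thm-lower}. For $\mathsf S$, put $\epsilon_0=1/C_a$. An $\epsilon$-sample satisfies $|\mathbf Ef(\widehat x)-\overline f|\le3\epsilon\le\epsilon_0/2$. By Chebyshev's inequality, the average of $\lceil16/\epsilon_0^2\rceil$ independent copies of $f(\widehat x)$ is within $\epsilon_0$ of $\overline f$ with probability at least $\frac34$. Now apply Theorem~\ref{thm-lower} with accuracy $\epsilon_0$.
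\end{proof}

\section{Examples}\label{sec-ex}

\subsubsection*{Example 1: One reaction coordinate}
For $k=1$ we have $B=M$ and $\Lambda=(d+1)M^2+L$. Fix $M$, $L$ and $K\le M^2/C$, fix a small $\epsilon$, and let $d\to\infty$. By Corollary~\ref{cor-sharp}, the optimal cost of a sample is $d^{1+o(1)}$. The hard instances have $U=0$, so the difficulty is purely geometric.

\subsubsection*{Example 2: Rigid bonds}
Consider atoms $x_i\in\R^3$, each belonging to at most $\Delta$ bonds. Let $\xi_\alpha=(|x_i-x_j|^2-l_\alpha^2)/(2\varsigma)$ for the bond $\alpha=\{i,j\}$, and fix the center of mass by three linear constraints. Suppose that $\Sigma$ is compact and connected, and that the constant $\varsigma$ is chosen so that $\Psi\succeq\id$. With $u=x-x'$, the Frobenius norm satisfies
\begin{equation*}
\|\nabla\xi(x)-\nabla\xi(x')\|_F^2=\frac2{\varsigma^2}\sum_{\{i,j\}}|u_i-u_j|^2\le\frac{4\Delta}{\varsigma^2}\,|u|^2\,.
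\end{equation*}
We may thus take $M=2\sqrt\Delta/\varsigma$ and $B=\sqrt kM$, which gives $\Lambda\le8\Delta d/\varsigma^2+L$. The term $k^2$ does not appear for such local constraints, even when $k$ is proportional to $d$.

\section{Conclusions}\label{sec-concl}
We have shown that the number $\kappa$ in (\ref{kappa}) governs the cost of sampling and of integration on level sets. In the regime (\ref{regime}), a time average along a projected chain that uses only first derivatives attains this cost up to subpolynomial factors. Any improvement for well-conditioned Euclidean sampling carries over through Theorem~\ref{thm-upper}.

Several questions remain. First, our lower bound assumes $K\lesssim M^2$, and so it does not cover strongly concentrated measures such as the uniform measure on a high-dimensional sphere. Second, the instances that force the term $B^2$ have large third derivatives, and we do not know whether this term persists when they are bounded. Third, it would be useful to treat the position-dependent diffusion matrices of~\cite{Zhang}, and level sets on which $\nabla\xi$ loses rank.

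\appendix
\section{Geometric estimates on $\Sigma$}\label{app-geo}
Throughout this appendix $M=1$, and $\mathcal B(x,r)$ denotes a closed ball in $\R^d$. We use the following standard facts~\cite[Chapter~5]{BGL}. A density proportional to $e^{-V}$ with $\nabla^2V\succeq K\,\id$ satisfies (LSI) with constant $K$. If $\pi$ satisfies (LSI) with constant $K$ and $F$ is $G$-Lipschitz with $\int F\,d\pi=0$, then
\begin{equation}\label{herbst}
\int e^{F}d\pi\le e^{G^2/2K}\,,\qquad\pi(F\ge t)\le e^{-Kt^2/2G^2}\quad(t\ge0)\,.
\end{equation}

\begin{lemma}\label{lem-chart}
There is a universal $\tau\in(0,\frac1{200}]$ such that the functions in (\ref{chart}) and (\ref{V}) have the following properties whenever $\dist(y,\Sigma)\le\tau$ and $hL\le\tau^2$.
\begin{enumerate}
\item On $\{|v|\le8\tau\}$, the limit $w_\infty$ exists, is $1$-Lipschitz, and satisfies $|w_j-w_\infty|\le4^{-j}$. The points $y+O_1v+O_2w$ of $\Sigma$ with $|v|,|w|\le8\tau$ are exactly the points $\Phi_\infty(v)$.
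\item On this part of $\Sigma$, the density of $\pi_y$ in the coordinate $v$ is proportional to (\ref{density}).
\item The function $\varphi_j$ is $4B$-Lipschitz, $|\varphi_j-\varphi_\infty|\le3B\,4^{-j}$, and $|E_j-E_\infty|\le4^{-j}$.
\item For every $I$, we have $\widetilde E\in C^2(\R^m)$, $|\nabla\widetilde E|\le\tau$ and $\|\nabla^2\widetilde E\|\le\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\le\frac1{200}$, and choose $x_0\in\Sigma$ with $|x_0-y|\le\tau$. The singular values of $A_y$ are those of $\nabla\xi(y)$. They are at least $1-\tau$, so $\|A_y^{-1}\|\le2$. For $z=(v,w)$,
\begin{equation*}
DT(z)=-A_y^{-1}\big(\nabla\xi(y+Oz)-\nabla\xi(y)\big)^TO\,.
\end{equation*}
Thus $DT(0)=0$, and $DT$ is $2$-Lipschitz in $\|\cdot\|$ and $2B$-Lipschitz in $\|\cdot\|_*$. In particular $|T(z)-T(0)|\le|z|^2$. At $z=O^T(x_0-y)$ we have $T(z)=w$, which gives $|T(0)|\le\tau+\tau^2$. On $\Omega=\{|v|,|w|\le8\tau\}$ we have $|z|\le12\tau$, and therefore
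\begin{equation*}
|T|\le\tau+145\tau^2\le2\tau\,,\qquad\|DT\|\le24\tau\le\tfrac14\,.
\end{equation*}
So $T(v,\cdot)$ is a contraction of $\{|w|\le8\tau\}$. Its fixed point $w_\infty(v)$ is the only zero of $\xi(y+O_1v+O_2\,\cdot)$ in this ball, and $|w_j-w_\infty|\le4^{-j}$. The graph of $w_\infty$ is connected and passes through $x_0$, so it lies in $\Sigma$. Next, $Dw_{j+1}=DT(v,w_j)\binom{\id}{Dw_j}$. By induction,
\begin{equation}\label{wbounds}
|w_j|\le2\tau\,,\qquad\|Dw_j\|\le34\tau\,,\qquad\mathrm{Lip}(Dw_j)\le6\,.
\end{equation}
Indeed, $\|Dw_j\|\le1$ implies $\|Dw_{j+1}\|\le24\sqrt2\,\tau$ and $\mathrm{Lip}(Dw_{j+1})\le4+\frac14\mathrm{Lip}(Dw_j)$. This proves the first assertion.

For the second assertion, let $J_2=\nabla\xi^TO_2=A_y(\id-\partial_wT)$ along the graph. Implicit differentiation gives $\nabla\xi^TO_1=-J_2Dw_\infty$, so that $\Psi=J_2(\id+Dw_\infty Dw_\infty^T)J_2^T$. Also $d\nu=\det(\id+Dw_\infty Dw_\infty^T)^{1/2}dv$. Hence $(\det\Psi)^{-1/2}d\nu=|\det A_y|^{-1}e^{-\varphi_\infty}dv$. Since $|\Phi_\infty-y|^2=|v|^2+|w_\infty|^2$, we obtain (\ref{density}).

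On $\{\|X\|\le\frac14\}$ the function $\log\det(\id-X)$ is $\frac43$-Lipschitz in $\|\cdot\|_*$. The map $v\mapsto(v,w_j(v))$ is $\sqrt2$-Lipschitz. These facts give the claims on $\varphi_j$. On $y+O\Omega$ we have $|\nabla U|\le L+13\tau L\le2L$, and so $|E_j-E_\infty|\le(2\tau+2hL)\,4^{-j}\le4^{-j}$.

Finally, $E_j$ is $C^2$ and $\nabla E_j=Dw_j^Tw_j+hD\Phi_j^T\nabla U(\Phi_j)$. From (\ref{wbounds}) and $hL\le\tau^2$ we get
\begin{equation*}
|\nabla E_j|\le71\tau^2\,,\qquad\|\nabla^2E_j\|\le12\tau+(34\tau)^2+14hL\le18\tau\,,\qquad|E_j-E_j(0)|\le568\tau^3\,.
\end{equation*}
The gradient and the Hessian of $\chi_0(|v|/\tau)$ have norms at most $C/\tau$ and $C/\tau^2$, in any dimension. Therefore $|\nabla\widetilde E|\le C\tau^2$ and $\|\nabla^2\widetilde E\|\le C\tau$, with $C$ independent of $\tau$. A small $\tau$ gives the last assertion.
\end{proof}

From now on $\tau$ is fixed. We record two consequences of our assumptions. Apply the first assertion of the lemma with $y=x\in\Sigma$. Then $w_\infty(0)=0$, and $\Sigma\cap\mathcal B(x,\tau)$ lies between the graphs over $\{|v|\le\tau/2\}$ and $\{|v|\le\tau\}$. The area element is between $1$ and $2^{m/2}$, so any two such sets have areas within a factor $4^d$ of each other. A maximal $\tau$-separated subset of $\Sigma\cap\mathcal B(y,r)$ has at most $(1+2r/\tau)^d$ points. Hence, for all $x_0\in\Sigma$, $y\in\R^d$ and $r>0$,
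\begin{equation}\label{volume}
\nu\big(\Sigma\cap\mathcal B(y,r)\big)\le4^d\,(1+2r/\tau)^d\,\nu\big(\Sigma\cap\mathcal B(x_0,\tau)\big)\,.
\end{equation}
Next, let $\varrho=e^{-U}(\det\Psi)^{-1/2}$. On $\Sigma$ the singular values of $\nabla\xi$ are at least $1$ and are $1$-Lipschitz, so $\frac12\log\det\Psi$ is $k$-Lipschitz there. It follows that $\log\varrho$ is $(L+d)$-Lipschitz for the geodesic distance on $\Sigma$. By Taylor's formula for $U$, we also have
\begin{equation}\label{weight}
|\log\varrho(x)-\log\varrho(x_0)|\le(L+d)\big(|x-x_0|+|x-x_0|^2\big)\,,\qquad x,x_0\in\Sigma\,.
\end{equation}

The next lemma shows that distant parts of $\Sigma$ do not contribute to $\pi_y$.

\begin{lemma}\label{lem-tail}
If $\dist(y,\Sigma)\le\tau$ and $\tau^2/h\ge24(L+d)$, then $\pi_y(|x-y|\ge3\tau)\le2e^{-\tau^2/h}$.
\end{lemma}

\begin{proof}
Let $x_0\in\Sigma$ with $|x_0-y|\le\tau$. For an integer $i\ge3$, let $S_i$ be the set of $x\in\Sigma$ with $i\tau\le|x-y|<(i+1)\tau$. We compare $S_i$ with $\Sigma\cap\mathcal B(x_0,\tau)$, on which $|x-y|\le2\tau$. By (\ref{weight}), $\varrho\ge e^{-(L+d)}\varrho(x_0)$ on the latter set and $\varrho\le e^{(L+d)i^2}\varrho(x_0)$ on $S_i$. By (\ref{volume}), the ratio of the areas is at most $(8i+12)^d\le e^{di^2}$. Since $i^2-4\ge i^2/2$,
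\begin{equation*}
\pi_y(S_i)\le\exp\Big(-\frac{(i^2-4)\tau^2}{2h}+3(L+d)\,i^2\Big)\le\exp\Big(-\frac{i^2\tau^2}{8h}\Big)\,.
\end{equation*}
Summing over $i\ge3$ proves the lemma.
\end{proof}

The last lemma is the reason why the initial point plays no role under (LSI).

\begin{lemma}\label{lem-moment}
Under {\upshape(LSI)}, $\int|x-x_0|^2d\mu\le C(1+\kappa)^2$ for every $x_0\in\Sigma$.
\end{lemma}

\begin{proof}
Let $r$ be the geodesic distance from $x_0$ and $\bar r=\int r\,d\mu$. The set $\{r\le2\bar r\}$ has $\mu$-measure at least $\frac12$. It lies in $\mathcal B(x_0,2\bar r)$, and on it $\varrho\le e^{2\Lambda\bar r}\varrho(x_0)$. On $\Sigma\cap\mathcal B(x_0,\tau)$ we have $r\le2\tau$ by Lemma~\ref{lem-chart}, and $\varrho\ge e^{-\Lambda}\varrho(x_0)$. If $\bar r\ge1$, then (\ref{volume}) and (\ref{herbst}) give
\begin{equation*}
\tfrac12\le e^{C\Lambda\bar r}\,\mu(r\le2\tau)\le e^{C\Lambda\bar r-K\bar r^2/8}\,.
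\end{equation*}
Hence $\bar r\le C(1+\kappa)$ in all cases. Moreover $\Var_\mu(r)\le1/K\le\kappa$, and $|x-x_0|\le r(x)$.
\end{proof}

\section{Proofs in Section~\ref{sec-scheme}}\label{app-upper}
We keep $M=1$. Taking $c_0$ small and then $C_0$ large, we see from (\ref{h}) and $I\ge C_0\log(2\Lambda)$ that
\begin{equation}\label{small}
\frac{\tau^2}h\ge200\,(d+L+I)\,,\qquad hB^2\le\frac1{200\,I}\,,\qquad\Big(\frac1h+3B\Big)4^{-I}\le e^{-I}\,.
\end{equation}
In particular, Lemmas~\ref{lem-chart} and~\ref{lem-tail} apply.

\begin{proof}[Proof of Proposition~\ref{prop-proj}]
By Lemma~\ref{lem-chart}, $\frac2{3h}\id\preceq\nabla^2V\preceq\frac4{3h}\id$. In the variable $v/\sqrt{3h/2}$, the Hessian therefore lies between $\id$ and $2\,\id$. The first step of the projection iterates the $\frac13$-contraction $-\nabla\widetilde E$. It ends at a point where $|h\nabla V|\le3^{-I}\tau$, and by (\ref{small}) the rescaled gradient there is at most $1$. So the Euclidean sampler applies. Each evaluation takes $I+1$ queries, which gives the bound on the cost. Also $|\Phi_I([v])-\Phi_\infty([v])|\le4^{-I}\le\delta\sqrt h$.

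It remains to estimate the law of $v$. Let $p$ and $q$ be the probability measures on $\R^m$ with densities proportional to $e^{-V}$ and $e^{-V-\widehat\varphi}$. At the price of an error $(I+1)e^{-I}$ in total variation, we may assume that $v^0,\dots,v^I$ have law exactly $p$. Set
\begin{equation*}
\bar\varphi=\int\widehat\varphi\,dp\,,\qquad\mathcal G=\big\{v\in\mathbb B~\big|~|\widehat\varphi(v)-\bar\varphi|\le\tfrac12\big\}\,.
\end{equation*}

\emph{The set $\mathcal G$ carries almost all the mass.} The minimizer $v_*$ of $V$ satisfies $|v_*|=|\nabla\widetilde E(v_*)|\le\tau$. The identity $\int(v-v_*)\cdot\nabla V\,dp=m$ gives $\int|v-v_*|^2dp\le\frac32hm\le\tau^2$. Thus $\int|v|\,dp\le2\tau$. We apply (\ref{herbst}) to $p$, whose log-Sobolev constant is at least $2/(3h)$, and to the Lipschitz functions $|v|$ and $\widehat\varphi$. With (\ref{small}) we obtain
\begin{equation*}
p(\mathcal G^c)\le e^{-\frac{4\tau^2}{3h}}+2e^{-\frac1{192hB^2}}\le3e^{-I}\,,\qquad\int e^{-2(\widehat\varphi-\bar\varphi)}dp\le e^{48hB^2}\le4\,.
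\end{equation*}
By Jensen's inequality, $\int e^{-(\widehat\varphi-\bar\varphi)}dp\ge1$. The Cauchy--Schwarz inequality then gives $q(\mathcal G^c)\le2\,p(\mathcal G^c)^{1/2}\le4e^{-I/2}$.

\emph{The rejection step.} Condition on a value $v^0\in\mathcal G$. On $\mathcal G$, the acceptance probability equals $e^{\widehat\varphi(v^0)-\widehat\varphi(v)-1}$ and lies in $[e^{-2},1]$. As $p(\mathcal G)\ge\frac12$, all $I$ proposals are rejected with probability at most $(1-e^{-2}/2)^I\le e^{-I/15}$. Otherwise, the first accepted point lies outside $\mathcal G$ with probability at most $2e^2p(\mathcal G^c)$. Given that it lies in $\mathcal G$, its law is exactly $q(\,\cdot\,|\mathcal G)$. Hence the law of $[v]$ is within $Ce^{-I/15}$ of $q(\,\cdot\,|\mathcal G)$, and so within $Ce^{-I/15}$ of $q(\,\cdot\,|\mathbb B)$.

\emph{Comparison with $\pi_y$.} On $\mathbb B$ the cutoff in (\ref{V}) equals $1$. By Lemma~\ref{lem-chart} and (\ref{small}), the function $-V-\widehat\varphi$ differs there from the exponent in (\ref{density}) by a constant plus an error of at most $e^{-I}$. So the image of $q(\,\cdot\,|\mathbb B)$ under $\Phi_\infty$ is within $Ce^{-I}$ of $\pi_y(\,\cdot\,|\Phi_\infty(\mathbb B))$. The set $\Phi_\infty(\mathbb B)$ contains $\Sigma\cap\mathcal B(y,3\tau)$, so by Lemma~\ref{lem-tail} its complement has $\pi_y$-measure at most $2e^{-I}$. The total error is at most $Ce^{-I/15}$, which is less than $\delta$ when $C_0$ is large.
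\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $\delta=e^{-I/30}$. We accompany the scheme by points $x^{(l)}\in\Sigma$ with $|\widehat x^{(l)}-x^{(l)}|\le\delta\sqrt h$. Put $x^{(0)}=\widehat x^{(0)}$. In the second case of (\ref{scheme}), put $x^{(l+1)}=x^{(l)}$. In the first case, the argument $y$ of $\widehat\Theta$ satisfies $\dist(y,\Sigma)\le\tau/2+\delta\sqrt h\le\tau$, and we let $x^{(l+1)}$ be the point given by Proposition~\ref{prop-proj}.

Conditionally on the past, the law of $x^{(l+1)}$ is within $3\delta$ of one step of (\ref{ideal}) from $x^{(l)}$. Indeed, $\mathcal N(\widehat x^{(l)},h\,\id)$ and $\mathcal N(x^{(l)},h\,\id)$ are within $\delta$ of each other. By (\ref{small}) and Gaussian concentration, the second case of (\ref{scheme}) has probability at most $e^{-I}\le\delta$. The projection adds a further error $\delta$. Since $1/(Kh)=\kappa I/c_0$, we have
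\begin{equation*}
n_0\le C(1+\kappa)I^2\,,\qquad n_0+n\le C\Gamma^2I^2\,.
\end{equation*}
For $C_1$ large, the law of the whole path $(x^{(l)})_{l\le n_0+n}$ is therefore within $3(n_0+n)\delta\le\epsilon/8$ of that of the ideal chain. Also $\delta\sqrt h\le\epsilon$.

The choice of $n_0$ gives $(1+Kh)^{-(n_0-1)}\le e^{-I}$. In case (a), Proposition~\ref{prop-ideal} and Lemma~\ref{lem-moment} yield $\KL(\rho^{(n_0)}|\mu)\le C\Gamma^3Ie^{-I}$ for the ideal chain. In case (b), they yield $\chi^2(\rho^{(n_0)}|\mu)\le\Gamma e^{-I}$. In both cases $\rho^{(n_0)}$ is within $\epsilon/8$ of $\mu$ for $C_1$ large. Thus $\widehat x^{(n_0)}$ is an $\epsilon$-sample. The bounds on the cost follow by multiplying the number of steps by $CI^2Q(m,e^{-I})$.

For the second assertion, the law of $(x^{(l)})_{n_0\le l<n_0+n}$ is within $\epsilon/4\le\frac18$ of that of the stationary ideal chain. For the latter, Proposition~\ref{prop-ideal} bounds the variance of the average by $2\epsilon^2\Var_\mu(f)/I$. So the average deviates from $\overline f$ by more than $\epsilon\Var_\mu(f)^{1/2}$ with probability at most $2/I\le\frac18$. Replacing $x^{(l)}$ by $\widehat x^{(l)}$ changes the average by at most $\epsilon\,\mathrm{Lip}(f)$.
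\end{proof}

\section{Proofs in Section~\ref{sec-lower}}\label{app-lower}
Fix an integer $s\ge8a+6$. In this appendix $C$ may depend on $s$, and the notation is independent of that of Section~\ref{sec-scheme}. We choose three large constants in the order $M_0$, $A$, $C_a$, each depending only on $a$ and on the previous ones. By rescaling, we assume that $M=M_0$. Note that (\ref{regime}) implies $\kappa\ge C_a$.

We first describe the hidden wells. Set
\begin{equation*}
H=\log\kappa\,,\qquad\ell=\frac{AH}{\sqrt\Lambda}\,,\qquad N=\frac\kappa{A^4H^4}\,.
\end{equation*}
Let $j$ be the largest power of two with $j\ell\le1/(A\sqrt K)$, and define $R$ by $2\pi R=j\ell$. Let $b$ be the smallest power of two with $b^s\ge NH$. For $C_a$ large, (\ref{regime}) gives
\begin{equation}\label{params}
\ell\le1,\quad R\ge8,\quad\sqrt\kappa\le N\le\kappa,\quad\tfrac12H\sqrt N\le j\le H\sqrt N,\quad b\le2(NH)^{1/s}\le j\,.
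\end{equation}
Divide the torus $\mathbb T=(\R/2\pi R\mathbb Z)^s$ into $j^s$ cubes of side $\ell$, called \emph{slots}. Group the slots into cubes of side $b\ell$, called \emph{cells}. A slot is \emph{active} if it lies in $\{0\le\theta_1\le\pi R\}$. A \emph{configuration} $\zeta$ assigns a value $\zeta_i\in\{0,1\}$ to each active slot $i$, and slot $i$ is \emph{occupied} if $\zeta_i=1$. We call $\zeta$ \emph{admissible} if in every cell the fraction of occupied slots is at most $6s/N$.

Fix $\psi\in C_c^\infty((0,1)^s;[0,1])$ that equals $1$ on $[\frac14,\frac34]^s$. Writing $\theta^i$ for the lowest corner of slot $i$, define
\begin{equation}\label{lambda}
\lambda(\theta)=\log N\sum_i\zeta_i\,\psi\Big(\frac{\theta-\theta^i}\ell\Big)\,,\qquad\text{so that}\quad\|D^p\lambda\|\le CH\ell^{-p}\quad(p=0,1,2)\,.
\end{equation}
Let $\sigma$ be the uniform probability measure on $\mathbb T$, and let $d\sigma_\lambda=Z_\lambda^{-1}e^\lambda d\sigma$ be normalized. The wells have depth $\log N$, but the next lemma shows that they change the log-Sobolev constant only by a bounded factor.

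\begin{lemma}\label{lem-lsi}
If $\zeta$ is admissible, then $1\le Z_\lambda\le C$, and $\Ent_{\sigma_\lambda}(g^2)\le CR^2\int|\nabla g|^2d\sigma_\lambda$ for all Lipschitz $g$.
\end{lemma}

\begin{proof}
We have $1\le e^\lambda\le N$, and $e^\lambda=1$ outside the occupied slots. So the averages over any cell satisfy
\begin{equation}\label{cellavg}
\avg e^\lambda\le C\,,\qquad\avg e^{s\lambda/2}\le CN^{\frac s2-1}\,.
\end{equation}
This gives the bound on $Z_\lambda$. Let $p=2s/(s-2)$, so that $\frac2p+\frac2s=1$. On a cube of side $r$, the Sobolev--Poincar\'e inequality reads $(\avg|g-\avg g|^p)^{2/p}\le Cr^2\avg|\nabla g|^2$.

Suppose first that $\int g\,d\sigma=0$, and let $\mathcal E=\int|\nabla g|^2d\sigma$. Write $g=g_1+g_2$, where $g_1$ is equal on each cell to the average of $g$ over that cell. Both parts have $L^p(\sigma)$ norm at most $2\|g\|_{L^p(\sigma)}\le CR\sqrt{\mathcal E}$. Denoting by $\|\cdot\|_p$ the norms with respect to $\sigma_\lambda$, we claim that
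\begin{equation}\label{split}
\|g_1\|_p^2\le CR^2\mathcal E\,,\qquad\|g_2\|_p^2\le CNR^2\mathcal E\,,\qquad\|g_2\|_2^2\le CR^2\mathcal E/H\,.
\end{equation}
The first bound follows from (\ref{cellavg}), because $g_1$ is constant on cells. The second follows from $e^\lambda\le N$. For the third, we use H\"older's inequality, (\ref{cellavg}) and the Sobolev--Poincar\'e inequality on each cell. With (\ref{params}) this gives
\begin{equation*}
\|g_2\|_2^2\le CN^{1-\frac2s}(b\ell)^2\,\mathcal E\le CNH\ell^2\,\mathcal E\le CR^2\mathcal E/H\,.
\end{equation*}
In particular, $|\int g\,d\sigma_\lambda|\le CR\sqrt{\mathcal E}$. Subtracting this mean from $g$ and from $g_1$ preserves (\ref{split}). So we may assume from now on that $\int g\,d\sigma_\lambda=0$.

Recall that $\Ent_{\sigma_\lambda}(g^2)$ is the supremum of $\int g^2G\,d\sigma_\lambda$ over all $G$ with $\int e^Gd\sigma_\lambda\le1$. For such $G$ and $t\ge0$ we have $\|(G-t)_+\|_{s/2}\le Ce^{-2t/s}$, since $u_+^{s/2}\le Ce^u$. We use this with $t=0$ for $g_1$, and with $t=\frac s2\log N$ for $g_2$. By H\"older's inequality,
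\begin{equation*}
\int g^2G\,d\sigma_\lambda\le2\int(g_1^2+g_2^2)\,G_+\,d\sigma_\lambda\le C\|g_1\|_p^2+sH\|g_2\|_2^2+\frac CN\|g_2\|_p^2\le CR^2\mathcal E\,.
\end{equation*}
Rothaus' lemma~\cite[Lemma~5.1.4]{BGL} gives $\Ent_{\sigma_\lambda}((g+c)^2)\le\Ent_{\sigma_\lambda}(g^2)+2\|g\|_2^2$ for every constant $c$. Since $\mathcal E\le Z_\lambda\int|\nabla g|^2d\sigma_\lambda$, the proof is complete.
\end{proof}

We now realize $\sigma_\lambda$ as a marginal of a conditional measure. Write $x=(x',u',u'')\in\R^{m+1}\times\R^{k'}\times\R^{k-1-k'}$, where $k'$ is chosen below. Express the first $2s$ coordinates of $x'$ as $(\rho_i\cos\frac{\theta_i}R,\rho_i\sin\frac{\theta_i}R)_{i\le s}$ with $\theta\in\mathbb T$, and call the remaining ones $z$. Define $t\ge0$ and $\omega\in\mathbb S^q$, where $q=m-s\ge m/2$, by
\begin{equation*}
t\,\omega=(\rho_1-R,\dots,\rho_s-R,z)\,.
\end{equation*}
Thus $t$ is the distance from $x'$ to an embedded torus. On $\{\frac14\le t\le4\}$, the first and second derivatives of $t$ and $\theta$ have norms at most $C$, because $R\ge8$.

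Fix a smooth nondecreasing function $\phi$ with $\phi(t)=t-1$ on $[\frac12,3]$, which is constant on $[0,\frac14]$ and on $[4,\infty)$. Fix a smooth function $\chi$ with values in $[0,1]$, which equals $1$ on $[\frac12,3]$ and vanishes outside $(\frac14,4)$. Since $\Lambda\le mM_0^2+2B^2+L$, at least one of the following cases applies, and we select one.
\begin{enumerate}
\item If $\Lambda\le4mM_0^2$, set $(\lambda_1,\lambda_2,\lambda_3)=(\lambda,0,0)$ and $k'=0$.
\item If $\Lambda\le4B^2$, set $(\lambda_1,\lambda_2,\lambda_3)=(0,\lambda,0)$ and $k'=\lfloor B/M_0\rfloor-1\le k-1$.
\item If $\Lambda\le4L$, set $(\lambda_1,\lambda_2,\lambda_3)=(0,0,\lambda)$ and $k'=0$.
\end{enumerate}
Let $r=e^{\lambda_1/q}$ and, in the second case, $\beta=1-e^{-\lambda_2/k'}$. Define $\xi=(\xi_1,\xi',u'')$, $U$ and $f$ by
\begin{equation}\label{instance}
\begin{aligned}
&\xi_1=\phi(t)-\chi(t)\big(r(\theta)-1\big)\,,&&U=-\chi(t)\lambda_3(\theta)\,,\\
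&\xi'=2\big[1-\chi(t)\,\beta(\theta)\,\chi(1+|u'|/\ell)\big]\,u'\,,\qquad&&f=\chi(t)\sin(\theta_1/R)\,.
\end{aligned}
\end{equation}
The block $\xi'$ is absent when $k'=0$. All these functions are $C^\infty$ on $\R^d$. We choose $M_0\ge1$ such that $f$ is $M_0$-Lipschitz, and such that $\nabla\xi$ is $M_0$-Lipschitz whenever
\begin{equation}\label{conds}
1\le r\le\tfrac32\,,\qquad|\nabla r|,\ \|\nabla^2r\|\le1\,,\qquad0\le\beta\le\tfrac12\,,\qquad\|D^2\xi'\|\le1\,.
\end{equation}
Such an $M_0$ depends only on $s$.

\begin{lemma}\label{lem-instance}
For every configuration, the pair (\ref{instance}) satisfies Assumption~\ref{as1}, and the $\theta$-marginal of $\mu$ is $\sigma_\lambda$. For admissible configurations, $\mu$ satisfies {\upshape(LSI)} with constant $K$.
\end{lemma}

\begin{proof}
We first verify (\ref{conds}) and the bounds on $U$, using (\ref{lambda}), (\ref{regime}) and $\ell\le1$.

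In the first case, $q\ge d/8\ge C_aH^2/8$, so $r\le\frac32$. The first two derivatives of $r$ are at most $CH/(q\ell^2)\le CM_0^2/A^2\le1$.

In the second case, $B/M_0\ge\sqrt d/2$, so $k'\ge B/(2M_0)\ge2H$ and $\beta\le\frac12$. For $p=0,1,2$, the $p$th derivative of $\chi(t)\beta(\theta)$ has norm at most $CH/(k'\ell^p)$, and that of $u'\mapsto\chi(1+|u'|/\ell)u'$ has norm at most $C\ell^{1-p}$. Hence $\|D^2\xi'\|\le CH/(k'\ell)\le CM_0/A\le1$.

In the third case, $\|\nabla^2U\|\le CH/\ell^2\le C\Lambda/A^2\le L$. Also $M_0|\nabla U|\le CM_0\sqrt\Lambda/A\le C\Lambda/A\le L$.

In every case, $\nabla\xi(x)-\nabla\xi(\tilde x)$ has rank at most $k'+1\le B/M_0$. This gives the bound in the nuclear norm.

By (\ref{conds}), $\Sigma=\{t=r(\theta),\,u'=0,\,u''=0\}$. This set is parametrized by $(\theta,\omega)\in\mathbb T\times\mathbb S^q$, so it is compact and connected. Near $\Sigma$ we have $\xi_1=t-r(\theta)$ and $\xi'=2e^{-\lambda_2/k'}u'$. On $\Sigma$ the matrix $\Psi$ is block diagonal, with blocks $|\nabla\xi_1|^2\ge1$, $4e^{-2\lambda_2/k'}\id\succeq\id$ and $\id$. So Assumption~\ref{as1} holds.

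The Lebesgue measure on $\R^{m+1}$ is $t^q\prod_{i\le s}(1+t\omega_i/R)\,dt\,d\theta\,d\omega$. By the co-area formula, $\mu$ is proportional to $e^{-U}\delta(\xi)\,dx$, that is, to
\begin{equation*}
e^{\lambda_3}\,r^q\,e^{\lambda_2}\prod_{i\le s}\Big(1+\frac{r\omega_i}R\Big)\,d\theta\,d\omega=e^{\lambda}\prod_{i\le s}\Big(1+\frac{r\omega_i}R\Big)\,d\theta\,d\omega\,.
\end{equation*}
The product has average $1$ over $\omega$, by symmetry in each $\omega_i$. This identifies the marginal.

The product also lies between $2^{-s}$ and $2^s$, and the uniform measure on $\mathbb S^q$ satisfies (LSI) with constant at least $1$. We combine Lemma~\ref{lem-lsi} with tensorization and with the Holley--Stroock perturbation lemma~\cite[Chapter~5]{BGL}. This gives (LSI) on $\mathbb T\times\mathbb S^q$ with constant $1/(CR^2)$. The differential of the parametrization has norm at most $C$, so the same holds for $\mu$ on $\Sigma$. Finally, $CR^2\le C/(A^2K)\le1/K$ for $A$ large.
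\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
The family consists of the pairs (\ref{instance}) with $\zeta$ admissible. The restriction of $\mu$ to $\{\pi R<\theta_1<2\pi R\}$, once normalized, does not depend on $\zeta$. We call it $\rho^{(0)}$ and take $x_0$ in its support. It satisfies $\chi^2(\rho^{(0)}|\mu)=2Z_\lambda-1\le C$, and its samples carry no information on $\zeta$.

Let $\alpha_1=1+2^{s+9}\epsilon\le2$. For $\alpha\in\{1,\alpha_1\}$, let $\mathbf P_\alpha$ be the law under which the $\zeta_i$ are independent and equal to $1$ with probability $\alpha/N$. The number of occupied slots in a cell has mean at most $2b^s/N$. Chernoff's bound states that a sum of independent indicators exceeds $t$ with probability at most $2^{-t}$, if $t$ is at least six times the mean. We apply it with $t=6sb^s/N\ge6sH$. There are at most $\kappa^{s/2}$ cells, so $\zeta$ is admissible with $\mathbf P_\alpha$-probability at least $1-\frac1{200}$.

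\emph{The mean value determines $\alpha$.} Let $J=j^s/N$ and $\gamma=N^{-1}\int_{[0,1]^s}(N^\psi-1)\in[2^{-s-1},1]$. Let $f_i\in[0,1]$ be the average of $\sin(\theta_1/R)$ over the active slot $i$, with weight $N^{\psi((\theta-\theta^i)/\ell)}-1$. The mean $f_*$ of the $f_i$ is at least $\frac14$, because half of the active slots lie in $\{\sin(\theta_1/R)\ge1/\sqrt2\}$. Since $\int\sin(\theta_1/R)\,d\sigma=0$, Lemma~\ref{lem-instance} gives
\begin{equation*}
\overline f=\frac{\gamma S_1}{1+\gamma S_0}\,,\qquad S_0=\frac1J\sum_i\zeta_i\,,\quad S_1=\frac1J\sum_i\zeta_if_i\,.
\end{equation*}
Under $\mathbf P_\alpha$, the means of $S_0$ and $S_1$ are $\alpha/2$ and $\alpha f_*/2$, and their variances are at most $1/J$. By (\ref{params}) and the choice of $s$, we have $J\ge N^{s/2-1}\ge\kappa^{2a+1}\ge1600/\epsilon^2$. The partial derivatives of $\overline f$ with respect to $S_0$ and $S_1$ are bounded by $1$ on $\{0\le S_1\le S_0\}$. Chebyshev's inequality therefore shows that, with probability at least $1-\frac1{200}$,
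\begin{equation*}
|\overline f-F(\alpha)|\le\epsilon\,,\qquad\text{where }F(\alpha)=\frac{\gamma\alpha f_*}{2+\gamma\alpha}\,.
\end{equation*}
On $[1,2]$ we have $F'\ge\gamma/32\ge2^{-s-6}$, and so $F(\alpha_1)-F(1)\ge8\epsilon$.

Now consider an algorithm as in the theorem, with cost at most $T$ on every pair of the family. Stop it after $\lfloor100T\rfloor$ queries. By Markov's inequality, it still succeeds with probability at least $0.74$ on every pair. Choose the $\alpha$ for which $F(\alpha)$ is closer to its output. This choice is correct with probability at least $0.73$ under both $\mathbf P_1$ and $\mathbf P_{\alpha_1}$. The two laws of the run are thus at total variation distance at least $0.46$. By Pinsker's inequality, their relative entropy is at least $0.4$.

\emph{Each query gives little information.} The function $\psi$ has compact support in the open cube. Hence, near any given point of $\R^d$, the functions (\ref{instance}) depend on at most one variable $\zeta_i$, and the index $i$ is determined by the point. We may suppose that a query reveals this variable, which determines all derivatives there. Given the past, a variable not yet revealed still equals $1$ with probability $\alpha/N$. The relative entropy between the Bernoulli laws with parameters $1/N$ and $\alpha_1/N$ is at most $2(\alpha_1-1)^2/N$. By the chain rule for relative entropy,
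\begin{equation*}
0.4\le100\,T\cdot\frac{2\,(2^{s+9}\epsilon)^2}N\,.
\end{equation*}
Hence $T\ge N/(C\epsilon^2)=\kappa/(CA^4\epsilon^2\log^4\kappa)$, which proves the theorem.
\end{proof}

\end{document}
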